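\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\C}{\mathcal C}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Tub}{\mathsf{Tub}}
\newcommand{\gap}{\psi^{\mathrm{gap}}}
\newcommand{\reg}{\psi^{\mathrm{reg}}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Equivariant cobordism categories of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary Lie group $G$, we determine the homotopy type of the cobordism category of proper cocompact $G$-manifolds. It is the infinite loop space of a homotopy colimit of Spanier--Whitehead duals of orbit spaces of representation spheres. For finite $G$ this recovers the theorem of Galatius and Sz\H ucs. We show that their formula fails, in every dimension, for every infinite compact Lie group, including the tori for which they suggested it.
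\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a Lie group and $d\geq0$. The objects of the cobordism category $\C_d^G$ are $(d-1)$-manifolds with a smooth proper $G$-action whose orbit space is compact, and its morphisms are cobordisms of the same kind. For compact $G$ these are just closed $G$-manifolds and compact equivariant cobordisms. A $(G\times\mathrm{GL}_d)$-space $\Theta$ defines a variant $\C_\Theta^G$, in which cobordisms carry a \emph{$\Theta$-structure}, an equivariant map from the frame bundle to $\Theta$. Throughout, a subscript $d$ refers to $\Theta=*$.

Extending \cite{GMTW}, Galatius and Sz\H ucs \cite{GS} proved for finite $G$ that
\begin{equation}\label{eq:GS}
B\C_\Theta^G\simeq(\Omega^{\infty-1}MT\Theta)^G,
\end{equation}
where $MT\Theta$ is a genuine equivariant Thom spectrum, written $MTO_d$ when $\Theta=*$. In their closing remark they note that \eqref{eq:GS} fails for $SU(2)$, and suggest that it may hold for products of a finite group and a torus.

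Our main result determines $B\C_\Theta^G$ for every $G$. A \emph{tube} is a $d$-dimensional $G$-manifold $D=G\times_HR$, with $H\leq G$ compact and $R$ an orthogonal $H$-representation. The one-point compactification of $D/G$ is the finite complex $S^R/H$. Its Spanier--Whitehead dual $\mathbb D(S^R/H)$ is covariant for equivariant open embeddings of tubes. Put
\[
\E_\Theta^G=\hocolim_{(G\times_HR,\ \ell)}\mathbb D(S^R/H),
\]
where the colimit is over the $\infty$-category of tubes with a $\Theta$-structure $\ell$ and their open embeddings.

\begin{thm}\label{thm:main}
For every Lie group $G$, every $d\geq0$ and every $\Theta$, there is a weak equivalence
\[
B\C_\Theta^G\simeq\Omega^{\infty-1}\E_\Theta^G.
\]
\end{thm}

For trivial $G$ and $\Theta$ the indexing category is $BO(d)$, and the colimit is the Madsen--Tillmann spectrum. In general it is assembled from ordinary Thom spectra in $d+1$ steps. Call $\dim R^H$ the \emph{rank} of $D$. Let $A(D)$ be the Lie group of equivariant automorphisms of the Euclidean vector bundle $D\to G/H$, allowed to move the base, and let $\theta(D)$ be the space of $\Theta$-structures on $D$.

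\begin{thm}\label{thm:filt}
There is a filtration $0=F^{d+1}\to F^d\to\dots\to F^0=\E_\Theta^G$ with
\[
F^k/F^{k+1}\simeq\bigvee_D\big(\theta(D)_+\wedge S^{-R^H}\big)_{hA(D)},
\]
where $D=G\times_HR$ runs over the isomorphism classes of tubes of rank $k$.
\end{thm}

We then decide for which compact groups \eqref{eq:GS} holds.

\begin{thm}\label{thm:comp}
Let $G$ be compact, let $d\geq0$, and let $\rho\colon B\C_\Theta^G\to(\Omega^{\infty-1}MT\Theta)^G$ be the Pontryagin--Thom map.
\begin{enumerate}
\item[(a)] If $G$ is finite, then $\rho$ is a weak equivalence.
\item[(b)] If the identity component of $G$ is central, then $\rho$ is bijective on $\pi_0$ and surjective on $\pi_1$.
\item[(c)] If $\dim G>0$, then $\pi_4B\C_d^G$ is a torsion group and $\pi_4(\Omega^{\infty-1}MTO_d)^G$ is not.
\end{enumerate}
In particular, $B\C_d^G$ and $(\Omega^{\infty-1}MTO_d)^G$ are weakly equivalent if and only if $G$ is finite.
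\end{thm}

Part (a) is the theorem of \cite{GS}, with a proof that needs no delooping by non-trivial representations. For $\Theta=*$ and products of a finite group and a torus, the statement about $\pi_0$ in (b) amounts to Wasserman's theorem \cite{Wa}, \cite[Theorem 6.2.33]{Sc}, which was the evidence for the suggestion in \cite{GS}. Results of Brink on bordism groups for central identity component are announced in \cite{Gr}. An unstable version of \eqref{eq:GS} was already shown in \cite{GS} to fail for the circle, using an example of Segal.

Here is the idea behind Theorem \ref{thm:main}. The deloopings of $B\C_\Theta^G$ are spaces of $G$-manifolds $W$ with a proper map $W/G\to\R^n$. For any $G$-manifold $M$, a based map $(M/G)^+\to S^n$ gives such a $W$, namely the preimage of $\R^n$ in $M$. We show that this identifies the delooping with a homotopy colimit over all $M$. After stabilization these mapping spaces form a cosheaf in $M$, so by the slice theorem tubes suffice.

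Section \ref{sec:defs} contains the definitions, and Theorem \ref{thm:main} is proved in Sections \ref{sec:class}--\ref{sec:tubes}. The other two theorems are proved in Sections \ref{sec:appl} and \ref{sec:genuine}.

Several of our methods are borrowed. Sheaves on manifolds are used as in \cite{MW,GMTW}, and Sections \ref{sec:class} and \ref{sec:deloop} adapt \cite[Section 3]{GRW}, as \cite{GS} does. Kan extension from local models is the principle of factorization homology \cite{AF}. Our germs along a zero set resemble Voevodsky's framed correspondences \cite{GP}, and filtering bordism by isotropy goes back to Conner and Floyd \cite{CF}.

\section{Definitions}\label{sec:defs}

\subsection{Equivariant manifolds}
Manifolds and Lie groups are second countable, and all actions on manifolds are smooth and proper. We use slices, invariant partitions of unity and invariant metrics freely \cite{Pa}. In particular, an orbit $Gm\subset M$ has arbitrarily small invariant neighbourhoods isomorphic to
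\[
D_m=G\times_{G_m}N_m,\qquad N_m=T_mM/T_m(Gm).
\]
The space $M/G$ is locally compact and metrizable. Its covering dimension is at most $\dim M$, since it is a countable union of compact subsets of its orbit type strata.

\begin{lemma}\label{lem:triv}
Let $\pi\colon W\to X$ be an invariant submersion, and let $Z\subset W_x=\pi^{-1}(x)$ be invariant with $Z/G$ compact. There are a neighbourhood $X'$ of $x$, an invariant neighbourhood $U$ of $Z$ in $W_x$, and an equivariant open embedding $X'\times U\to W$ over $X$ extending the inclusion of $U$.
\end{lemma}
\begin{proof}
Take $U$ with $\overline U/G$ compact. Lift the coordinate vector fields near $x$ using an invariant metric, and compose their flows.
\end{proof}

\subsection{Presheaves on manifolds}
Let $F$ be a presheaf of spaces on the category of smooth manifolds. Sets and groupoids are regarded as spaces, and sheaves are meant in the homotopical sense. Put $|F|=\hocolim_{[p]}F(\Delta_e^p)$, where $\Delta_e^p\cong\R^p$ is the extended simplex. A map of presheaves is a \emph{weak equivalence} if it becomes one after applying $|-|$. This functor preserves homotopy colimits and finite products, and it turns smooth homotopies $\R\times F\to F'$ into homotopies. The stalk of $F$ at $x\in X$ is the colimit of its values on neighbourhoods of $x$. We use three known facts.
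\begin{enumerate}
\item[(S1)] On a paracompact Hausdorff space of finite covering dimension, a stalkwise equivalence of sheaves of spaces is an equivalence \cite[7.2.1.12, 7.2.3.6]{Lu}.
\item[(S2)] Sheafification does not change $|F|$ \cite[Section 1]{BBP}. By (S1), stalkwise equivalences of presheaves are therefore weak equivalences.
\item[(S3)] For a sheaf $F$, the set $[X,|F|]$ is the set of concordance classes in $F(X)$, where a concordance is an element of $F(X\times\R)$ \cite[Theorem 1.1]{BBP}.
\end{enumerate}

\begin{lemma}\label{lem:choice}
Let $F'\to F$ have discrete fibres. Suppose that lifts exist locally, and that any two lifts are joined by a natural smooth path of lifts. Then $F'\to F$ is a weak equivalence.
\end{lemma}
\begin{proof}
By (S2) we may replace $F$ by the image of $F'$. For each representable $X\to F$, the map $F'\times_FX\to X$ then has a section and is a smooth homotopy equivalence. Take the colimit over $X\to F$.
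\end{proof}

The lemma applies to convex choices. For compact $G$ it also applies to the choice of a fibrewise equivariant embedding, near a fibrewise compact set, into a complete universe $\mathcal U$. Such embeddings exist locally by the Mostow--Palais theorem. Two of them are joined by moving them into the two summands of $\mathcal U\cong\mathcal U\oplus\mathcal U$ and interpolating linearly.

\subsection{Spaces of manifolds}
\begin{defn}
Let $\psi_n(X)$ be the groupoid of \emph{families} $u=(W,\pi,f,\ell)$, where
\begin{itemize}
\item $W$ is a $G$-manifold and $\pi\colon W\to X$ is an invariant submersion with $d$-dimensional fibres;
\item $f\colon W\to\R^n$ is smooth and invariant, and $(\pi,f)\colon W/G\to X\times\R^n$ is proper;
\item $\ell$ is a $\Theta$-structure on the vertical tangent bundle.
\end{itemize}
\end{defn}

This is a sheaf, based at the empty family. To \emph{zoom} along an orientation preserving embedding $\kappa\colon\R^n\to\R^n$ is to replace $(W,f)$ by $(f^{-1}(\kappa\R^n),\kappa^{-1}f)$. Since $\kappa$ is isotopic to the identity, zooming is smoothly homotopic to the identity. So the concordance class of a family is determined by its part over any ball in $\R^n$.

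Let $\psi_{n+1}^\pm\subset\psi_{n+1}$ be defined by $\pm f_{n+1}\geq0$. These sheaves are contracted by translating $f_{n+1}$ to $\pm\infty$, and their intersection is $\psi_n$. The square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\psi_n&\longrightarrow&\psi^+_{n+1}\\
\downarrow&&\downarrow\\
\psi^-_{n+1}&\longrightarrow&\psi_{n+1}
\end{array}
\end{equation}
thus gives a map $|\psi_n|\to\Omega|\psi_{n+1}|$. Let $\boldsymbol\psi$ be the spectrum associated to this prespectrum. All prespectra below get their structure maps from such squares.

Define $\hat\psi_n(X)$ like $\psi_n(X)$, with two changes: we only ask that $Z/G\to X$ be proper, where $Z=f^{-1}(0)$, and morphisms are germs of isomorphisms along $Z$.

\begin{lemma}\label{lem:germ}
The map $\psi_n\to\hat\psi_n$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $\psi_n^\epsilon$ be defined with the open $\epsilon$-ball $B_\epsilon$ in place of $\R^n$. Radial zooming shows that $\psi_n\to\colim_{\epsilon\to0}\psi_n^\epsilon$ is a weak equivalence. We claim that this colimit has the same stalks as $\hat\psi_n$.

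Given a germ at $x$, choose an invariant open neighbourhood $N\subset W$ of $Z_x$ with $\overline N/G$ compact. The image of its frontier under $(\pi,f)$ is compact and misses $(x,0)$. Hence $N/G$ is proper over some $X'\times B_\epsilon$, which proves essential surjectivity. For a proper family, the preimages of the sets $X'\times B_\epsilon$ are cofinal among invariant neighbourhoods of $Z_x$. This proves full faithfulness.
\end{proof}

The proof only restricts to open subsets and rescales $f$ radially. It therefore applies also to $\psi_n^\pm$ and to the variants used later.

\subsection{The cobordism category}
A morphism of $\C_\Theta^G$ is a $G$-cobordism $L$ with $L/G$ compact, together with a length $r>0$, an invariant function $L\to[0,r]$ taking the values $0$ and $r$ exactly on the two ends, germs of collars on which this function is the collar coordinate, and a $\Theta$-structure constant along the collars. Let $\mathcal N_p(X)$ be the groupoid of smooth bundles over $X$ of $p$ composable morphisms, or of objects if $p=0$. Gluing makes $\mathcal N_\bullet$ semi-simplicial, and $B\C_\Theta^G$ is the realization of $[p]\mapsto|\mathcal N_p|$.

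For compact $G$, the category of \cite{GS} has in addition embeddings into $\mathcal U$, cylindrical on the collars. Smooth families compute the homotopy type of its nerve by the approximation lemma of \cite[Section 2.2]{GS}, which holds for compact $G$ by averaging. Forgetting the embeddings is a levelwise weak equivalence by Lemma \ref{lem:choice}. So the two definitions of $B\C_\Theta^G$ agree.

\subsection{The spectrum $\E_\Theta^G$}
Let $\Man$ be the category of $d$-dimensional $G$-manifolds without boundary, with one object in each isomorphism class. Its morphisms form presheaves: $\Emb(M,M')(X)$ is the set of equivariant open embeddings $X\times M\to X\times M'$ over $X$. Similarly, $\theta(M)(X)$ is the set of $\Theta$-structures on $X\times TM$. Applying $|-|$ gives a simplicial category and a contravariant functor on it, for which we keep the same names. Let $\Tub\subset\Man$ be the full subcategory of tubes.

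Its mapping spaces have finite-dimensional models. For $D=G\times_HR$, let $J_D(M)$ be the manifold of pairs $(m,\lambda)$, where $m\in M$ has $G_m=H$ and $\lambda\colon R\to N_m$ is an $H$-linear isomorphism.

\begin{lemma}\label{lem:jet}
The normal derivative at $[1,0]$ is a weak equivalence $\Emb(D,M)\to J_D(M)$.
\end{lemma}
\begin{proof}
This is the uniqueness of tubular neighbourhoods. The exponential map of an invariant metric, preceded by a radial compression of $R$, gives a section $(m,\lambda)\mapsto e_{m,\lambda}$. Given a compact family of embeddings $e$, compress $R$, keeping it fixed near $0$, until each $e$ lands in the image of the corresponding $e_{m,\lambda}$. Then $g=e_{m,\lambda}^{-1}e$ is the identity on the zero section and on its normal bundle. The maps $t^{-1}g(tv)$, for $t\to0$, deform it to the identity.
\end{proof}

For a second countable locally compact Hausdorff space $Y$, let $\Gamma_c(Y)$ be the spectrum associated to the prespectrum $n\mapsto\Map_*(Y^+,S^n)$. It is covariant for open embeddings, and $\Gamma_c(R/H)=\mathbb D(S^R/H)$. Write $\Gamma(M)=\Gamma_c(M/G)$. With $\otimes$ denoting the two-sided bar construction, the precise definition of our spectrum is
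\[
\E_\Theta^G=\theta\otimes_{\Tub}\Gamma.
\]

\subsection{Proof of the main theorem}
Theorem \ref{thm:main} is the combination of the following three propositions, proved in the next three sections.

\begin{prop}\label{prop:A}
There is a weak equivalence $B\C_\Theta^G\simeq|\psi_1|$.
\end{prop}
\begin{prop}\label{prop:B}
For $n\geq1$, the map $|\psi_n|\to\Omega|\psi_{n+1}|$ is a weak equivalence. Hence $|\psi_n|\simeq\Omega^{\infty-n}\boldsymbol\psi$.
\end{prop}
\begin{prop}\label{prop:C}
There is an equivalence $\E_\Theta^G\simeq\boldsymbol\psi$, natural in $\Theta$.
\end{prop}

\section{The classifying space}\label{sec:class}

Suppose that each section $u\in F(X)$ of a presheaf of groupoids determines an open set $O_u\subset X\times\R$ which surjects onto $X$. Assume that for $g\colon X'\to X$ the preimage of $O_u$ is contained in $O_{g^*u}$, with equality if $g$ is an open embedding. Let $F_p(X)$ consist of sections $u$ together with smooth functions $a_0<\dots<a_p$ on $X$ whose graphs lie in $O_u$.

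\begin{lemma}\label{lem:res}
The realization of $[p]\mapsto|F_p|$ maps by a weak equivalence to $|F|$.
\end{lemma}
\begin{proof}
By (S2) it suffices to consider the fibres on a stalk at $x$. Each is a simplicial complex whose simplices are the finite sets of germs $a$ with distinct values $a(x)$, all lying in a fixed non-empty open subset of $\R$. Any finite subcomplex is coned off by a germ with a new value, so the fibre is contractible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
For $u\in\psi_1(X)$, let $O_u$ consist of the $(x,a)$ such that $a$ is a regular value of $f|_{W_x}$. It is open by properness, and surjects onto $X$ by Sard's theorem. Let $\mathcal D_\bullet$ be the resulting resolution of $\psi_1$. Let $\mathcal D_\bullet^c$ be its variant with germs of two-sided collars at the levels $a_i$, on which $f$ is the collar coordinate and $\ell$ is constant. Cutting and forgetting give maps
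\[
\mathcal N_\bullet\longleftarrow\mathcal D_\bullet^c\longrightarrow\mathcal D_\bullet.
\]
Both are levelwise weak equivalences, as in \cite[Section 3]{GS}. Indeed, by (S2) we may use collars of a fixed width and then let the width tend to zero. A homotopy inverse of the left map attaches infinite cylinders; the homotopy translates $a_0$ to $0$ and stretches the two outer collars to infinite length. For the right map, a collar is the flow of an invariant vertical vector field $v$ with $df(v)=1$, which is a convex choice. Given the collar, $\ell$ is made constant by deforming the identity of the collar interval, relative to its ends, to a map constant near the midpoint. Now apply Lemma \ref{lem:res}.
\end{proof}

\section{Delooping}\label{sec:deloop}

Fix $n\geq1$. For a family in $\psi_{n+1}(X)$, write $f=(\bar f,h)$ with $h$ the last coordinate. A \emph{box} is a set $U\times I\subset X\times\R$, with $U$ open and $I$ a non-empty open interval. It is \emph{regular} if $(\pi,h)$ is a submersion over it, and \emph{empty} if its preimage under $(\pi,h)$ is empty. Define subsheaves
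\[
\gap\subset\reg\subset\psi_{n+1}
\]
by requiring that $X$ be covered by the bases $U$ of empty boxes, respectively of regular boxes. We first deloop $\psi_n$ by $\gap$, and then compare $\gap$ with $\psi_{n+1}$.

\subsection{A bar construction}
\begin{lemma}\label{lem:group}
Disjoint union makes $\pi_0|\psi_n|$ a group.
\end{lemma}
\begin{proof}
Given $u\in\psi_n(*)$, replace $f_n$ by $f_n^2$. The result lies in $\psi_n^+$, so it represents zero. After zooming into the upper half space it is the disjoint union of the parts $f_n>0$ and $f_n<0$. The first part is a zoom of $u$.
\end{proof}

\begin{lemma}\label{lem:bar}
The space $|\gap|$ is connected, and \eqref{eq:square} induces a weak equivalence $|\psi_n|\to\Omega|\gap|$.
\end{lemma}
\begin{proof}
Let $\psi^\geq,\psi^\leq\subset\gap$ consist of the families for which $h$ is, locally on $X$, bounded below, respectively above. Let $\psi^b$ be their intersection. Translation contracts $\psi^\geq$ and $\psi^\leq$, and scaling $h$ to zero deforms $\psi^b$ onto $\psi_n$. So we may use these three sheaves in \eqref{eq:square}.

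Resolve all four corners by Lemma \ref{lem:res}, with $O_u$ the union of the empty boxes. The functions $a_i$ cut a family into $p+2$ pieces. Keep the pieces on which $h$ is required to be bounded, and forget $h$ on them. Writing $A=|\psi_n|$, we obtain maps
\begin{align*}
|\psi^b_p|&\to A\times A^p\times A,& |\psi^\geq_p|&\to A\times A^p,\\
|\psi^\leq_p|&\to A^p\times A,& |\gap_p|&\to A^p.
\end{align*}
These are weak equivalences. An inverse takes $a_i=i$ and places the pieces at half-integer heights. The homotopy pushes the discarded pieces to $\pm\infty$, and then interpolates $h$ and the $a_i$ linearly. The case $p=0$ shows that $|\gap|$ is connected.

Both $|\psi^b_\bullet|\to|\psi^\leq_\bullet|$ and $|\psi^\geq_\bullet|\to|\gap_\bullet|$ have levelwise fibre $A$. Face maps act on this fibre by identities or by translations, which are equivalences by Lemma \ref{lem:group}. For a semi-simplicial map with this property, the fibre of the realization is the fibre in degree zero \cite[Proposition 1.6]{Se}, \cite[Theorem 2.12]{ERW}. So the realized square induces an equivalence on vertical fibres, and is homotopy cartesian.
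\end{proof}

\subsection{Creating gaps}
Define $\psi_n^\partial$ like $\psi_n$, but with $(d-1)$-dimensional fibres and with a $\Theta$-structure on the sum of the vertical tangent bundle and $\R$. Over a regular box $U\times I$, choose an invariant vertical vector field $v$ with $dh(v)=1$. The level sets of $h$ then form an element of $\psi_n^\partial(U\times I)$, whose concordance class does not depend on $v$. Conversely, an element of $\psi_n^\partial(U\times I)$ and such a vector field give a family of $d$-manifolds with $\Theta$-structure over the box.

\begin{lemma}\label{lem:reg}
The inclusion $\reg\subset\psi_{n+1}$ is a weak equivalence. If $u\in\reg(*)$ lies in the component of $\varnothing$, then its level sets over regular intervals represent zero in $\pi_0|\psi_n^\partial|$.
\end{lemma}
\begin{proof}
Zoom into $B_1\times\R$ without changing $h$. This homotopy preserves $\reg$. It also ends in $\reg$: the fibrewise critical points of $h$ with $|\bar f|\leq1$ have closed image in $X\times\R$, and by Sard's theorem this image contains no line $\{x\}\times\R$.

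For $u\in\reg(*)$, the class of $h^{-1}(b)$ is constant as $b$ varies in a regular interval. Let $b$ and $b'$ lie in two such intervals. Choose a smooth $g\colon\R^n\to\R$ equal to $b$ on one ball and to $b'$ on another; here we use $n\geq1$. For a small regular value $\delta$ of $h-g\circ\bar f$, the corresponding level set is an element of $\psi_n^\partial(*)$. It agrees with $h^{-1}(b+\delta)$ over the first ball and with $h^{-1}(b'+\delta)$ over the second. By zooming, the class of $h^{-1}(b)$ is therefore independent of $b$.

This class is locally constant in families belonging to $\reg$, as one sees over a regular box. It vanishes for $\varnothing$, hence on the whole component.
\end{proof}

\begin{lemma}\label{lem:surg}
Let $u\in\reg(X)$ have all its fibres in the component of $\varnothing$, and suppose that it lies in $\gap$ outside a compact set $K\subset X$. Then $u$ is concordant to an element of $\gap(X)$, by a concordance which is constant outside any given neighbourhood of $K$.
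\end{lemma}
\begin{proof}
Choose finitely many regular boxes $U_i\times I_i$, where the $U_i$ are relatively compact coordinate balls in the given neighbourhood, and relatively compact open sets $U_i'\subset U_i$ covering $K$. The compact set $K'=\overline{\bigcup U_i}\setminus\bigcup U_i'$ is covered by the bases of finitely many empty boxes. Shrink the $I_i$ until they are disjoint and their total length is less than the height of each of these empty boxes.

The levels over $U_i\times I_i$ form a family $u_i\in\psi_n^\partial(U_i\times I_i)$. The box is contractible, so Lemma \ref{lem:reg} gives a concordance $c_i\in\psi_n^\partial(\R\times U_i\times I_i)$ which is constantly $u_i$ at times $s<1/3$ and empty at times $s>2/3$. Choose a compactly supported smooth $\beta_i\colon U_i\times I_i\to[0,1]$ equal to $1$ on a box $U_i'\times I_i'$. Pull $c_i$ back along
\[
(t,x,y)\longmapsto(t\beta_i(x,y),x,y).
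\]
Regard the result as a family of $d$-manifolds parametrized by $(t,x)$, with $h=y$. For this, use a vector field which agrees with the original one where $t\beta_i<1/4$. On that open set the new family agrees with $u$, so it glues to the constant concordance outside the support of $\beta_i$.

The boxes are disjoint, so we can do this for all $i$ at once. At $t=1$ the boxes $U_i'\times I_i'$ are empty. Each chosen empty box over $K'$ still contains an empty box with the same base, by the bound on lengths. Near the remaining points of $X$ nothing has changed.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Proposition \ref{prop:B}]
Let $P$ be the component of $\varnothing$ in $|\reg|\simeq|\psi_{n+1}|$. Apply Lemma \ref{lem:surg} to $X=S^k$ and to $X=S^k\times\R$. By (S3), the map $[S^k,|\gap|]\to[S^k,P]$ of free homotopy classes is bijective. Both spaces are connected, and $P$ is an $H$-space under disjoint union, so $[S^k,P]=\pi_kP$. The map is thus surjective on homotopy groups. It is injective because a freely null-homotopic map represents zero. Hence $|\gap|\simeq P$, and Lemma \ref{lem:bar} concludes the proof.
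\end{proof}

\section{Spaces of manifolds and tubes}\label{sec:tubes}

\subsection{The colimit over all manifolds}
For $M\in\Man$, let $\phi_n(M)(X)$ be the set of pairs $(W,f)$, where $W\subset X\times M$ is open and invariant, $f\colon W\to\R^n$ is smooth and invariant, and $W/G\to X\times\R^n$ is proper. This is covariant for families of open embeddings.

If $f$ is only required to be continuous, then extension by $\infty$ identifies such pairs with continuous maps $X\to\Map_*((M/G)^+,S^n)$. An invariant partition of unity approximates a continuous $f$ by a smooth one within distance $1$, relative to any closed subset of $X$ near which it is already smooth. Linear interpolation between the two preserves properness. By the relative surjectivity criterion \cite[Proposition 2.18]{MW},
\begin{equation}\label{eq:phi}
|\phi_n(M)|\simeq\Map_*((M/G)^+,S^n).
\end{equation}
This is natural in $M$, and the squares \eqref{eq:square} correspond to the decomposition of $S^{n+1}$ into hemispheres.

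\begin{lemma}\label{lem:all}
There is an equivalence $\theta\otimes_{\Man}\Gamma\simeq\boldsymbol\psi$.
\end{lemma}
\begin{proof}
Let $\mathcal Q_n(X)$ be the ordinary category of triples $(M,\ell,s)$ with $\ell\in\theta(M)(X)$ and $s\in\phi_n(M)(X)$. A morphism is an $e\in\Emb(M,M')(X)$ with $e^*\ell'=\ell$ and $e_*s=s'$. The nerve of this category is a bar construction, so $|\mathcal Q_n|\simeq\theta\otimes_{\Man}|\phi_n|$. Sending $(M,\ell,(W,f))$ to $(W,f,\ell|_W)$ defines a functor $\mathcal Q_n(X)\to\psi_n(X)$. We claim that this is a weak equivalence of presheaves.

By Lemma \ref{lem:germ}, applied to $\psi_n$ and to each $\phi_n(M)$, we may pass to germs along $Z=f^{-1}(0)$ on both sides. By (S2) we may then pass to stalks at a point $x\in X$. Fix $u=(W,\pi,f,\ell)$ in the stalk of $\hat\psi_n$. An object of the comma category under $u$ consists of
\begin{itemize}
\item a manifold $M$ with a germ at $x$ of a family of $\Theta$-structures, and
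\item a germ along $Z_x$ of a structure preserving equivariant open embedding $j\colon W\to X\times M$ over $X$.
\end{itemize}
The element $s$ is determined by $j$.

Choose $\tau\colon X'\times U\to W$ as in Lemma \ref{lem:triv}. Every invariant open $U'$ with $Z_x\subset U'\subset U$ defines an object $o_{U'}=(U',\tau^*\ell,\tau^{-1})$. As $Z_x/G$ is compact, the sets $\tau(X''\times U')$ are cofinal among invariant neighbourhoods of $Z_x$. Consequently every object receives a morphism, namely $j\tau$, from $o_{U'}$ for all small $U'$. For the same reason, two morphisms from $o_{U'}$ to one object agree after shrinking $U'$. So the comma category is cofiltered, hence contractible. Quillen's Theorem A proves the claim.

These functors respect the squares \eqref{eq:square}. The $\infty$-category of pairs $(M,\ell)$ has the initial object $\varnothing$, so it is weakly contractible, and based and unbased colimits over it agree. The prespectrum $|\psi_\bullet|$ is therefore the homotopy colimit of the prespectra $|\phi_\bullet(M)|$. Passing to associated spectra preserves homotopy colimits, and \eqref{eq:phi} finishes the proof.
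\end{proof}

\subsection{Reduction to tubes}
For a closed subset $Z\subset Y$, the restriction $\Map_*(Y^+,S^n)\to\Map_*(Z^+,S^n)$ is a Serre fibration by Borsuk's homotopy extension theorem. This gives a cofibre sequence
\begin{equation}\label{eq:loc}
\Gamma_c(Y\setminus Z)\to\Gamma_c(Y)\to\Gamma_c(Z),
\end{equation}
and hence the Mayer--Vietoris property for open subsets. Composing with a self-map of $S^n$ which collapses a neighbourhood of $\infty$ gives any compact family of maps $Y^+\to S^n$ a common compact support in $Y$. So $\Gamma_c$ also takes directed unions of open subsets to homotopy colimits. Thus $\Gamma_c$ is a cosheaf of spectra on $Y$.

We prove the reduction in a form which will also give the filtrations. A class $\mathcal O$ of tubes is \emph{open} if it contains every tube that embeds in one of its members. For any class $\mathcal S$, regarded as a full subcategory of $\Tub$, put
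\[
M_{\mathcal S}=\{m\in M\mid D_m\in\mathcal S\}.
\]
If $\mathcal O$ is open, then $M_{\mathcal O}$ is the union of the images of all embeddings of members of $\mathcal O$, so it is open in $M$.

\begin{lemma}\label{lem:kan}
Let $\mathcal O\subset\mathcal O'$ be open classes, let $\mathcal S=\mathcal O'\setminus\mathcal O$, and put $\Gamma_{\mathcal S}(M)=\Gamma_c(M_{\mathcal S}/G)$. Then
\[
\E(\mathcal S):=\theta\otimes_{\mathcal S}\Gamma_{\mathcal S}\longrightarrow\theta\otimes_{\Man}\Gamma_{\mathcal S}
\]
is an equivalence, and there is a cofibre sequence $\E(\mathcal O)\to\E(\mathcal O')\to\E(\mathcal S)$.
\end{lemma}
\begin{proof}
We show that
\begin{equation}\label{eq:kan}
\Emb(-,M)\otimes_{\mathcal S}\Gamma_{\mathcal S}\longrightarrow\Gamma_{\mathcal S}(M)
\end{equation}
is an equivalence for all $M$. Applying $\theta\otimes_{\Man}-$ then gives the first statement, and the second follows from \eqref{eq:loc}.

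For $M\in\mathcal S$, the map \eqref{eq:kan} is an equivalence by the Yoneda lemma. For $M\in\mathcal O$, both sides vanish. In general neither side changes when $M$ is replaced by $M_{\mathcal O'}$, so we may assume that every tube in $M$ belongs to $\mathcal O'$.

Evaluated on invariant open subsets $U\subset M$, both sides are cosheaves on $M/G$. For the right side this was shown above. For the left side, Lemma \ref{lem:jet} identifies $\Emb(D,U)$ with the preimage of $U/G$ under $J_D(M)\to M/G$, and a space is the homotopy colimit of the \v Cech nerve of any open cover \cite{DI}. Mapping \eqref{eq:kan} into an arbitrary spectrum therefore gives a map of sheaves of spaces on $M/G$. It is an equivalence on tubes, which form a basis, and so on stalks. By (S1) it is an equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C}]
Combine Lemma \ref{lem:all} with the case $\mathcal O=\varnothing$, $\mathcal O'=\Tub$ of Lemma \ref{lem:kan}.
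\end{proof}

\section{Applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:filt}]
Let $D=G\times_HR$ and $m=[1,r]$. If $r\in R^H$, then $D_m\cong D$. Otherwise the component $r'$ of $r$ orthogonal to $R^H$ is non-zero. The subspace $R^H\oplus\R r'$ is fixed by $H_r$ and normal to the orbit of $r$, so $D_m$ has larger rank than $D$.

Hence the tubes of rank at least $k$ form an open class $\mathcal O_k$. Put $F^k=\E(\mathcal O_k)$. By Lemma \ref{lem:kan} we have $F^k/F^{k+1}\simeq\E(\mathcal S)$, where $\mathcal S$ consists of the tubes of rank $k$. For $D\in\mathcal S$ we have just seen that $D_{\mathcal S}=G/H\times R^H$, so $\Gamma_{\mathcal S}(D)=S^{-R^H}$. We have also seen that a member of $\mathcal S$ embeds in $D$ only if it is isomorphic to $D$.

The points of $D$ with isotropy group $H$ form $N_GH/H\times R^H$. Contracting $R^H$ and using the polar decomposition deforms $J_D(D)$ onto $A(D)$. Thus $\mathcal S\simeq\coprod_DBA(D)$, which gives the formula.
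\end{proof}

Taking components in Theorem \ref{thm:main} identifies the bordism group of proper cocompact $G$-manifolds of dimension $d-1$ with $\pi_{-1}\E_d^G$. This holds in particular for $G=SU(2)$, where the genuine Thom spectrum does not compute bordism. For compact groups, the higher homotopy groups are rationally as follows.

\begin{coro}\label{cor:rat}
For compact $G$ and $i\geq0$,
\[
\pi_{i+1}B\C_d^G\otimes\Q\cong\bigoplus_DH_i(BA(D);\Q),
\]
where $D$ runs over the isomorphism classes of tubes of even rank. This group vanishes for odd $i$.
\end{coro}
\begin{proof}
A tube of rank $k$ is $D=\R^k\times D'$, where $D'=G\times_HR'$ and $(R')^H=0$. We have $A(D)=O(k)\times A(D')$, a compact group. The corresponding summand in Theorem \ref{thm:filt} is $BO(k)^{-\gamma_k}\wedge BA(D')_+$.

The rational cohomology of $BO(k)$, twisted by the orientation character, vanishes for odd $k$. For even $k$ it is free over $H^*(BO(k);\Q)$ on the Euler class. So the summand is rationally trivial for odd $k$, and has the rational homology of $BA(D)$ for even $k$. This homology lies in even degrees, so all connecting maps of the filtration vanish rationally.
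\end{proof}

\section{Relationship to the genuine Thom spectrum}\label{sec:genuine}

From now on $G$ is compact, with Lie algebra $\mathfrak g$, and subgroups are closed. We use the Wirthm\"uller and Adams isomorphisms and the tom Dieck splitting from \cite[Chapters II and V]{LMS}.

\subsection{The Pontryagin--Thom map}
For a finite-dimensional subrepresentation $V\subset\mathcal U$, the space $MT\Theta(V)$ is the Thom space of the complement $\gamma_V^\perp$ of the tautological bundle over
\[
B(V)=(\mathrm{St}_d(V)\times\Theta)/\mathrm{GL}_d.
\]
By Lemma \ref{lem:choice} we may equip the objects of $\hat\psi_n$ with a germ along $Z$ of a fibrewise equivariant embedding $e\colon W\to V$, taking the colimit over $V$. The derivative of $e$ and the structure $\ell$ define a map $W\to B(V)$.

Near the image of $Z$, a point of $X\times V$ is uniquely of the form $(\pi(y),e(y)+\nu)$, with $y$ near $Z$ and $\nu$ a small normal vector at $y$. Send it to
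\[
(\nu,f(y))\in\gamma_V^\perp\oplus\R^n.
\]
The result is a germ of an equivariant map along its zero set, and this zero set is proper over $X$. By the proof of Lemma \ref{lem:germ}, the presheaf of such continuous germs has the homotopy type of $(\Omega^V(MT\Theta(V)\wedge S^n))^G$. The construction commutes with enlarging $V$ and with the squares \eqref{eq:square}. It defines a map of spectra
\[
\rho\colon\E_\Theta^G\simeq\boldsymbol\psi\longrightarrow(MT\Theta)^G,
\]
natural in $\Theta$. Applying $\Omega^{\infty-1}$ gives the map in Theorem \ref{thm:comp}.

Let $H\leq G$ have Lie algebra $\mathfrak h$ and Weyl group $W_GH$, and let $T$ be a $d$-dimensional $H$-representation. Put
\[
w=\dim W_GH=\dim(\mathfrak g/\mathfrak h)^H,\qquad t=\dim T^H.
\]
Let $\mathcal L_{H,T}$ be the space of injective $H$-linear maps $\mathfrak g/\mathfrak h\to T$. At a point with isotropy group $H$, the tangent space of a $G$-manifold comes with such a map, given by the infinitesimal action. The Thom spectrum does not record this map, and the next result shows that this accounts for the whole difference.

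\begin{prop}\label{prop:cof}
The cofibre of $\rho$ lies in the smallest class of spectra which is closed under homotopy colimits and extensions and contains all
\[
Q_{H,T}=\Sigma^{w-t}\operatorname{cofib}\big(\Sigma^\infty_+\mathcal L_{H,T}\to S^0\big).
\]
\end{prop}
\begin{proof}
Let $\Lambda_T\leq G\times\mathrm{GL}_d$ be the graph of $T$. For $D=G\times_HR$ we have $\theta(D)\simeq\Theta^{\Lambda_T}$, with $T=\mathfrak g/\mathfrak h\oplus R$. Likewise $B(V)^H$ is a bundle over $\mathrm{Gr}_d(V)^H$ with fibres of the form $\Theta^{\Lambda_T}$. So both sides of $\rho$ preserve homotopy colimits in $\Theta$, and invert maps which are weak equivalences on all these fixed point spaces. By cellular approximation it suffices to treat
\[
\Theta=(G\times\mathrm{GL}_d)/\Lambda_T.
\]
A $\Theta$-structure is then a bundle map to $G\times_HT\to G/H$, and $MT\Theta\simeq G_+\wedge_HS^{-T}$.

Let $\mathcal P$ be the family of conjugates of proper subgroups of $H$. Closed subgroups satisfy the descending chain condition, so by induction on $H$ the statement holds for $\Theta\times E\mathcal P$. It remains to identify the map $\bar\rho$ which $\rho$ induces between the cofibres of the maps given by $\Theta\times E\mathcal P\to\Theta$.

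By the Wirthm\"uller isomorphism, the target of $\bar\rho$ is
\[
(\widetilde E\mathcal P\wedge G_+\wedge_HS^{-T})^G\simeq\Phi^H(S^{\mathfrak g/\mathfrak h}\wedge S^{-T})=S^{w-t}.
\]
For the source, note that $\E^G_{\Theta\times E\mathcal P}\simeq\E(\mathcal O)$, where $\mathcal O$ is the open class of tubes with isotropy in $\mathcal P$. The only other tubes admitting a $\Theta$-structure are the $D=G\times_HR$ with $\mathfrak g/\mathfrak h\oplus R\cong T$, and these have rank $k=t-w$. By Lemma \ref{lem:kan} and the proof of Theorem \ref{thm:filt}, the source is the Thom spectrum of $-R^H$ over $\coprod_D\theta(D)_{hA(D)}$. Up to homotopy, a structure on $D$ is an identification of its zero section with $G/H$, together with an isomorphism $\mathfrak g/\mathfrak h\oplus R\cong T$. Dividing by $A(D)$ leaves the injection $\mathfrak g/\mathfrak h\to T$ and a contractible choice of Euclidean complement. Since $\R^w\oplus R^H\cong T^H$, we obtain
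\[
\bar\rho\colon(\mathcal L_{H,T})_+\wedge S^{-k}\longrightarrow S^{-k}.
\]

We claim that $\bar\rho$ has degree $\pm1$ on the sphere over each point of $\mathcal L_{H,T}$. Such a point is given by a structured tube $D$. Its sphere is $\Gamma_c(R^H)$, with generator an isomorphism $R^H\to\R^k$. Compose $\bar\rho$ with the restriction map to geometric fixed points
\[
\Phi^HMT\Theta\simeq(W_GH)_+\wedge S^{-t}.
\]
On a family $(W,f)$, this composite is the ordinary Pontryagin--Thom construction of $(W^H,f)$. On $\Gamma(D)$ it therefore depends only on the restriction of $f$ to $D^H=W_GH\times R^H$. It sends the generator to the class of the zero set of $D^H\to\R^k$. This is the closed manifold $W_GH$, with some framing, mapping to $W_GH$ by the identity. Its Hurewicz image is a fundamental class, which is indivisible in $H_w(W_GH;\mathbf Z)$. The degree divides this class, so the claim follows.

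Thus $\bar\rho$ differs from the projection by an automorphism of its source, and its cofibre is $Q_{H,T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(a) and (b)]
If $G$ is finite, then each $\mathcal L_{H,T}$ is a point, so each $Q_{H,T}$ vanishes.

If the identity component is central, then $H$ acts trivially on $\mathfrak g$, and $\mathcal L_{H,T}$ is the space of $w$-frames in $\R^t$. It is empty if $w>t$, and $(t-w-1)$-connected otherwise. In both cases $\pi_iQ_{H,T}=0$ for $i\leq0$. The same then holds for the cofibre of $\rho$. So the map of spectra $\rho$ is bijective on $\pi_{-1}$ and surjective on $\pi_0$.
\end{proof}

\subsection{Groups of positive dimension}
Let $B=\mathrm{Gr}_d(\mathcal U)$, with tautological bundle $\gamma$, so that $MTO_d=B^{-\gamma}$. Write $\mathfrak w$ for the adjoint representation of $W_GH$. The next proof is an equivariant form of the known splitting of $MTO_d$ off $\Sigma^\infty_+BO(d)$ away from $2$; compare \cite{KZ}.

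\begin{lemma}\label{lem:subq}
For every $H\leq G$ and every $i$, the group
\[
\pi_i\big(S^{\mathfrak w}\wedge(B^H)^{-\gamma^H}\big)_{hW_GH}\otimes\Q
\]
is a subquotient of $\pi_i^G(MTO_d)\otimes\Q$.
\end{lemma}
\begin{proof}
The automorphism $-1$ of $\gamma$ acts on the invertible parametrized $G$-spectrum $S^{-\gamma}$ over $B$ \cite{MS} as multiplication by a unit $\epsilon_d\in\pi^0_G(B_+)$, with $\epsilon_d^2=1$. This unit acts on the cofibre sequence
\[
S(\gamma)^{-\gamma}\to B^{-\gamma}\to\Sigma^\infty_+B.
\]
It acts as the identity on $B^{-\gamma}$, since any two equivariant bundle maps from $\gamma$ to the universal bundle are homotopic. For $d>0$ we have $S(\gamma)\simeq\mathrm{Gr}_{d-1}(\mathcal U)$, and $\gamma$ pulls back to the sum of the universal bundle and $\R$. So $\epsilon_d$ pulls back to $-\epsilon_{d-1}$, and acts as $-1$ on the first term. For $d=0$ that term is zero. It follows that $\pi_*^G(Y\wedge MTO_d)\otimes\Q$ is the $+1$ eigenspace in $\pi_*^G(Y\wedge\Sigma^\infty_+B)\otimes\Q$, naturally in the based $G$-space $Y$.

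Let $\mathcal F$ be the family of all groups subconjugate to $H$, and let $C$ be the cofibre of $E\mathcal P_+\to E\mathcal F_+$. Consider the maps
\[
\pi_*^G(K)\longleftarrow\pi_*^G(E\mathcal F_+\wedge K)\longrightarrow\pi_*^G(C\wedge K).
\]
For $K=\Sigma^\infty_+B$, the tom Dieck splitting shows that the left map is injective and the right map is surjective. Passing to eigenspaces gives the same rationally for $K=MTO_d$. Finally, the Wirthm\"uller and Adams isomorphisms give $(C\wedge K)^G\simeq(S^{\mathfrak w}\wedge\Phi^HK)_{hW_GH}$, and $\Phi^HMTO_d\simeq(B^H)^{-\gamma^H}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(c)]
The group $\pi_4B\C_d^G$ is torsion by Corollary \ref{cor:rat}. We must show that $\pi_3^G(MTO_d)\otimes\Q\neq0$.

Choose a non-trivial character $\chi$ of a maximal torus of $G$. Choose an even integer $m>0$ so large that no root of $G$ is a power of $\chi^m$, and put $H=\ker\chi^m$. No root is trivial on $H$, so $\mathfrak g^H$ is the Lie algebra of the torus, and $\dim W_GH=1$. Let $T'$ be zero if $d$ is even, and the non-trivial real character $\chi^{m/2}$ of $H$ if $d$ is odd. Then $T=\R^k\oplus T'$ has dimension $d$ for an even integer $k\geq0$.

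The space $(B^H)_{hW_GH}$ classifies $d$-dimensional $G$-vector bundles over orbits isomorphic to $G/H$. Its component containing $G\times_HT$ is $BO(k)\times BA'$, where $A'$ is the automorphism group of the Euclidean bundle $G\times_HT'$. Hence the spectrum in Lemma \ref{lem:subq} has the wedge summand
\[
BO(k)^{-\gamma_k}\wedge(BA')^{\mathfrak w}.
\]
The homomorphism $A'\to W_GH$ has finite kernel and open image. So the identity component $A'_0$ is a circle with Lie algebra $\mathfrak w$, and $\pi_0A'$ acts on $H_2(BA'_0;\Q)$ by the orientation character of $\mathfrak w$. By the Thom isomorphism, $(BA')^{\mathfrak w}$ has rational homology $\Q$ in degree $3$. As $k$ is even, $BO(k)^{-\gamma_k}$ has rational homology $\Q$ in degree $0$. The summand therefore has non-zero rational $\pi_3$, and Lemma \ref{lem:subq} completes the proof.
\end{proof}

\end{document}
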